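\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence and regularity of rotating patches for the generalized surface quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro, C\'ordoba and G\'omez-Serrano proved that convex rotating patches of the generalized surface quasi-geostrophic equation bifurcate from the disk for $\al\in[1,2)$, and that such patches have $C^\infty$ boundary for all $\al\in(0,2)$. We give a short proof of these results by expanding the contour equation in a Wiener algebra. One argument gives existence for every $\al\in(0,2)$. The same expansion shows that any solution close to the disk is analytic, whatever its symmetry and angular velocity.
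\end{abstract}

\section{Introduction}

For $0<\al<2$, the generalized surface quasi-geostrophic equation (gSQG) in the plane reads
\begin{align*}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac{\al}{2}}\theta .
\end{align*}
It becomes the SQG equation \cite{CMT} at $\al=1$ and the 2D Euler equation as $\al\to0$. A patch is a weak solution that equals a constant $\theta_1$ in a moving domain and another constant $\theta_2$ outside it. Patches with smooth boundary exist for a short time by the work of Rodrigo \cite{Ro}, Gancedo \cite{Ga} and Chae et al.\ \cite{CCCGW}. We study the V-states, which are the patches that rotate rigidly and therefore exist for all time.

For the Euler equation, Deem and Zabusky \cite{DZ} found V-states with $m$-fold symmetry numerically, and Burbea \cite{Bu} obtained them by bifurcation from the disk. Hmidi, Mateu and Verdera \cite{HMV} completed his argument and proved smoothness and convexity. Hassainia, Masmoudi and Wheeler \cite{HMW} later used the analyticity of the functional to continue these branches globally.

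For gSQG, Hassainia and Hmidi \cite{HH} constructed V-states when $0<\al<1$. Castro, C\'ordoba and G\'omez-Serrano \cite{CCG} did so for $1\le\al<2$, and proved $C^\infty$ regularity and convexity for $0<\al<2$. They check the hypotheses of the Crandall--Rabinowitz theorem \cite{CR} by estimating high derivatives of the functional in Sobolev spaces, with a logarithmic correction at $\al=1$. Smoothness then comes from three bootstrap arguments, one for each of $\al<1$, $\al=1$ and $\al>1$. In \cite{CCG2} they obtained analytic V-states by making estimates of this kind on a complex strip, and Renault \cite{Re} used the logarithmic spaces for doubly connected patches. The unified theory of Hmidi, Xue and Xue \cite{HXX}, also presented in \cite{Hm}, covers many kernels, but its integrability hypothesis excludes $\al\geq1$.

The purpose of this paper is to give a simpler proof of the theorems of \cite{CCG}. We measure functions by the $\ell^1$ norm of their Fourier coefficients. The difference quotients of a function are then bounded by its derivative in a Banach algebra, so the denominator of the contour equation can be expanded by the binomial series. The singularity of the kernel enters only through one scalar integral, and the equation never has to be differentiated.

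\subsection{The contour equation for rotating patches}

We normalize $\theta_2-\theta_1=1$. Up to a tangential term, a counterclockwise $2\pi$-periodic parametrization $z$ of the boundary evolves by
\begin{align}\label{contour}
\pa_t z(x,t)=C(\al)\int_0^{2\pi}\frac{\pa_xz(x,t)-\pa_xz(x-y,t)}{|z(x,t)-z(x-y,t)|^{\al}}\,dy,
\qquad
C(\al)=\frac{2^{\al-1}\Gamma(\frac\al2)}{2\pi\,\Gamma(1-\frac\al2)}.
\end{align}
Integrals without limits will be taken over $0<y<2\pi$, and we abbreviate
\begin{align*}
s=2\sin\left(\frac y2\right),\qquad f_y(x)=f(x-y).
\end{align*}
Insert $z=R(x)e^{i(x+\Omega t)}$ in \eqref{contour}, take the scalar product with the normal vector $i\pa_xz$, and divide by $R$. This shows that the patch rotates with angular velocity $\Omega$ exactly when $F(\Omega,R)=0$, where
\begin{align}\label{F}
F(\Omega,R)=\Omega R'-\frac{C(\al)}{R}\int
\frac{\sin y\,\big(RR_y+R'R'_y\big)+\cos y\,\big(R(R'_y-R')+R'(R-R_y)\big)}
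{\big((R-R_y)^2+RR_y\,s^2\big)^{\al/2}}\,dy .
\end{align}
This is the functional of \cite{CCG}, with its three integrals collected and $y$ replaced by $x-y$. Reversing the jump of $\theta$ reverses the sign of $\Omega$.

\subsection{Functional spaces}

The letter $K$ denotes positive constants that depend only on $\al$ and may change from line to line. For $n\neq0$ put
\begin{align*}
w_n=\sum_{j=1}^{|n|}j^{\al-2},\qquad\text{so that}\qquad \max(1,|n|^{\al-1})\le w_n\le|n| .
\end{align*}
For $\sigma\geq0$ we use the following spaces of functions $f=\sum_n\hat f(n)e^{inx}$:
\begin{align*}
A_\sigma&=\Big\{f:\ \|f\|_{A_\sigma}=\sum_{n}e^{\sigma|n|}|\hat f(n)|<\infty\Big\},\\
X_\sigma&=\Big\{f:\ \hat f(0)=0,\ \ \|f\|_{X_\sigma}=\sum_{n\neq0}e^{\sigma|n|}|n|\,w_n|\hat f(n)|<\infty\Big\}.
\end{align*}
Functions are real valued unless we say otherwise. We write $X_{\sigma,m}$ for the even $\frac{2\pi}{m}$-periodic functions in $X_\sigma$, and $Y_{\sigma,m}$ for the odd $\frac{2\pi}{m}$-periodic functions in $A_\sigma$.

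Since $e^{\sigma|n+l|}\le e^{\sigma|n|}e^{\sigma|l|}$, we have $\|fg\|_{A_\sigma}\le\|f\|_{A_\sigma}\|g\|_{A_\sigma}$. Translations act continuously and isometrically on $A_\sigma$. If $\sigma>0$, the elements of $A_\sigma$ extend holomorphically to $|\operatorname{Im}x|<\sigma$, and $A_\sigma$ embeds in every Sobolev space $H^k$. The next proposition contains the only singular integral estimate we need.

\begin{prop}\label{diff}
For $h\in X_\sigma$ and $0<y<2\pi$, the functions $h$, $h'$ and $(h-h_y)/s$ have $A_\sigma$ norm at most $\|h\|_{X_\sigma}$. Moreover,
\begin{align*}
\int\big(\|h-h_y\|_{A_\sigma}+\|h'-h'_y\|_{A_\sigma}\big)\frac{dy}{s^\al}\le K\|h\|_{X_\sigma}.
\end{align*}
\end{prop}

\begin{proof}
The map $f\mapsto f-f_y$ multiplies $\hat f(n)$ by $1-e^{-iny}$, and $|1-e^{-iny}|\le\min(2,|n|s)$. This gives the first assertion. For the second, note that $s$ is symmetric about $y=\pi$ and comparable to $y$ on $(0,\pi)$. Hence, for $n\geq1$,
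\begin{align*}
\int\min(2,ns)\frac{dy}{s^\al}\le K\int_0^1\min(1,ny)\frac{dy}{y^{\al}}
=K\Big(\frac{n^{\al-1}}{2-\al}+\int_1^nv^{\al-2}\,dv\Big)\le Kw_n .
\end{align*}
Now sum over the Fourier modes.
\end{proof}

\begin{rem}
Spaces of $\ell^1$ type were proposed for $\al=1$ by Hassainia and Hmidi \cite{HH}, who left that case open. They were set aside in \cite[Remark 1.2]{CCG} because the nonlinear terms seemed hard to estimate in them. Expanding an interface equation in a Wiener algebra is an established technique for evolution problems: see Duchon and Robert \cite{DR} for vortex sheets, and \cite{CCGS,GGPS} for the Muskat problem.
\end{rem}

\subsection{Theorems and plan of the proofs}

Section \ref{existence} contains the proof of the existence theorem.

\begin{theorem}\label{thmexistence}
Let $0<\al<2$ and $\sigma>0$, let $m\geq2$ be an integer, and set
\begin{align}\label{Omegam}
\Omega_m=
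\begin{cases}
\displaystyle-\frac2\pi\sum_{j=2}^m\frac1{2j-1},&\al=1,\\[3ex]
\displaystyle-2^{\al-1}\frac{\Gamma(1-\al)}{\Gamma(1-\frac\al2)^2}
\left(\frac{\Gamma(1+\frac\al2)}{\Gamma(2-\frac\al2)}-\frac{\Gamma(m+\frac\al2)}{\Gamma(1+m-\frac\al2)}\right),&\al\neq1.
\end{cases}
\end{align}
There is a real analytic curve $a\mapsto(\Omega(a),h(a))\in\R\times X_{\sigma,m}$, defined for small $|a|$, such that
\begin{align*}
F(\Omega(a),1+h(a))=0,\qquad\Omega(0)=\Omega_m,\qquad h(a)=a\cos(mx)+O(a^2).
\end{align*}
\end{theorem}

Section \ref{regularity} treats regularity and convexity.

\begin{theorem}\label{thmregularity}
For each $0<\al<2$ there is $\ep>0$ with the following property. If $\Omega\in\R$, $\|R-1\|_{H^3}<\ep$ and $F(\Omega,R)=0$, then $R$ is real analytic and the patch it describes is strictly convex.
\end{theorem}

\begin{rem}
The curve in Theorem \ref{thmexistence} is analytic with values in every $H^k$. It therefore lies in all the spaces $X^k_m$ and $X^{k+\log}_m$ of \cite{CCG}, whose norms are dominated by that of $H^{k+1}$. This gives \cite[Theorems 1.3 and 1.4]{CCG}. Closeness to the disk is measured in \cite{CCG} in norms that dominate that of $H^3$, so Theorem \ref{thmregularity} contains \cite[Theorem 1.6]{CCG}. It needs no symmetry, and $\Omega$ need not be near any $\Omega_m$. The existence of branches with analytic boundary was first proved in \cite{CCG2}.
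\end{rem}

Besides classical facts about the Gamma function, we use the contraction principle and three textbook facts about maps between Banach spaces \cite{BT,Mu}. A uniform limit of holomorphic maps is holomorphic. Bounded holomorphic maps satisfy Cauchy's estimates. Finally, if $G$ is real analytic near $(0,v_0)$, $G(0,v_0)=0$ and $D_vG(0,v_0)$ is an isomorphism, then $G(a,v(a))=0$ along a real analytic curve with $v(0)=v_0$ (the implicit function theorem).

\section{Existence for $0<\al<2$}\label{existence}

Write
\begin{align*}
F(\Omega,1+h)=\Omega h'+\Phi(h).
\end{align*}
We have $\Phi(0)=0$, because $s^{-\al}\sin y$ is integrable and changes sign under $y\mapsto2\pi-y$. We prove Theorem \ref{thmexistence} in four steps:
\begin{enumerate}
\item $\Phi$ is analytic from a ball of $X_\sigma$ to $A_\sigma$.
\item Its derivative at $0$ is a Fourier multiplier.
\item The multiplier is given by \eqref{Omegam}, and its increments are comparable to those of $w_n$.
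\item The implicit function theorem applies after division by the amplitude.
\end{enumerate}

\subsection{Step 1}

\begin{prop}\label{analytic}
Let $\sigma\geq0$. Then $\Phi$ is real analytic from $\{\|h\|_{X_\sigma}<\frac14\}$ to $A_\sigma$. Its nonlinear part $N(h)=\Phi(h)-D\Phi(0)h$ satisfies
\begin{align}\label{lip}
\|N(f)-N(g)\|_{A_\sigma}\le Kr\|f-g\|_{X_\sigma}
\qquad\text{if }\ \|f\|_{X_\sigma},\|g\|_{X_\sigma}\le r\le\tfrac18,
\end{align}
with $K$ independent of $\sigma$.
\end{prop}

\begin{proof}
Let $B(h,y)$ be the numerator of the integrand in \eqref{F} for $R=1+h$. The denominator equals $s^\al(1+E(h,y))^{\al/2}$, where
\begin{align*}
E(h,y)=h+h_y+hh_y+\Big(\frac{h-h_y}{s}\Big)^2 .
\end{align*}
Both $B$ and $E$ are polynomials in $h$, and both are continuous in $y\in(0,2\pi)$ with values in $A_\sigma$. Let $h$ be complex valued with $\|h\|_{X_\sigma}<\frac14$. Proposition \ref{diff} and $|\sin y|\le s$ give $\|E\|_{A_\sigma}\le\frac58$ and
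\begin{align*}
\int\|B\|_{A_\sigma}\frac{dy}{s^\al}
\le2\int\big(s+\|h-h_y\|_{A_\sigma}+\|h'-h'_y\|_{A_\sigma}\big)\frac{dy}{s^\al}\le K .
\end{align*}
For real $h$ we may therefore expand $(1+h)^{-1}$ and $(1+E)^{-\al/2}$ to get
\begin{align}\label{series}
\Phi(h)=-C(\al)\sum_{j,l\geq0}\binom{-\al/2}{l}(-h)^j\int B(h,y)E(h,y)^l\,\frac{dy}{s^\al}.
\end{align}
Each term is a continuous polynomial from $X_\sigma$ to $A_\sigma$, by Proposition \ref{diff}. Indeed, each monomial in $BE^l$ has one factor $\sin y$, $h-h_y$ or $h'_y-h'$, whose norm is integrable against $s^{-\al}$, and its other factors are bounded uniformly in $y$.

The binomial coefficients have modulus at most $1$, so on the complex ball the term with indices $(j,l)$ has norm at most $K4^{-j}(\frac58)^l$. Thus \eqref{series} converges uniformly there to a holomorphic map bounded by $K$. By Cauchy's estimates, $\|D^2\Phi(h)\|\le K$ for $\|h\|_{X_\sigma}\le\frac18$. Hence $\|DN(h)\|\le K\|h\|_{X_\sigma}$ for such $h$, and \eqref{lip} follows.
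\end{proof}

\subsection{Step 2}

To first order in $h$, we have $E=h+h_y$ and $B=\sin y\,(1+h+h_y)+\cos y\,(h'_y-h')$. The multiples of $h(x)s^{-\al}\sin y$ integrate to zero, which leaves
\begin{align*}
D\Phi(0)h=-C(\al)\int\Big(\big(1-\tfrac\al2\big)\sin y\;h_y+\cos y\,(h'_y-h')\Big)\frac{dy}{s^\al}.
\end{align*}
Since $s^2=2-2\cos y$, an integration by parts gives
\begin{align*}
\int\big(1-\tfrac\al2\big)\sin y\;h_y\frac{dy}{s^\al}
=\frac12\int\pa_y(s^{2-\al})\,h_y\,dy=\int(1-\cos y)\,h'_y\frac{dy}{s^\al}.
\end{align*}
So $D\Phi(0)h=C(\al)\int(h'\cos y-h'_y)s^{-\al}dy$. Evaluating this on exponentials, we obtain
\begin{align}\label{split}
F(\Omega,1+h)=L_\Omega h+N(h),\qquad L_\Omega e^{inx}=in(\Omega-\Omega_{|n|})e^{inx},
\end{align}
where
\begin{align}\label{Omegaint}
\Omega_n=C(\al)\int\frac{\cos(ny)-\cos y}{s^\al}\,dy,\qquad n\geq1 .
\end{align}
For integrable kernels, this form of the dispersion relation appears in \cite{HXX}.

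\subsection{Step 3}

\begin{lemma}\label{spectrum}
The numbers \eqref{Omegaint} agree with \eqref{Omegam}, and
\begin{align}\label{gap}
K^{-1}(w_n-w_m)\le\Omega_m-\Omega_n\le K(w_n-w_m)\qquad\text{for all } n>m\geq1 .
\end{align}
\end{lemma}

\begin{proof}
For $n\geq0$ let $d_n=\int s^{1-\al}\sin((n+\frac12)y)\,dy$. For $n\geq1$ we have $\Omega_n-\Omega_{n+1}=C(\al)d_n$ and, integrating by parts,
\begin{align*}
d_n-d_{n-1}=\int s^{2-\al}\cos(ny)\,dy
=-\frac{2-\al}{n}\int s^{1-\al}\cos\left(\frac y2\right)\sin(ny)\,dy
=-\frac{2-\al}{2n}(d_n+d_{n-1}).
\end{align*}
That is, $(n+1-\frac\al2)d_n=(n-1+\frac\al2)d_{n-1}$. The starting value is the Beta integral $d_0=\frac12\int s^{2-\al}dy=\pi\Gamma(3-\al)/\Gamma(2-\frac\al2)^2$. Therefore
\begin{align}\label{increment}
\Omega_n-\Omega_{n+1}=2^{\al-1}\frac{\Gamma(2-\al)}{\Gamma(1-\frac\al2)^2}\,\frac{\Gamma(n+\frac\al2)}{\Gamma(n+2-\frac\al2)}.
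\end{align}
This is positive, and by Stirling's formula it is comparable to $(n+1)^{\al-2}=w_{n+1}-w_n$. Summation gives \eqref{gap}.

To get \eqref{Omegam}, sum \eqref{increment} starting from $\Omega_1=0$. For $\al=1$ the right-hand side is $\frac{2}{\pi(2n+1)}$. For $\al\neq1$ the sum telescopes, because
\[
(1-\al)\frac{\Gamma(n+\frac\al2)}{\Gamma(n+2-\frac\al2)}
=\frac{\Gamma(n+\frac\al2)}{\Gamma(n+1-\frac\al2)}-\frac{\Gamma(n+1+\frac\al2)}{\Gamma(n+2-\frac\al2)}.\qedhere
\]
\end{proof}

\subsection{Step 4}

We conclude with the argument of Crandall and Rabinowitz \cite{CR}. The functional \eqref{F} commutes with translations. The substitution $(x,y)\mapsto(-x,2\pi-y)$ shows that it sends even functions to odd ones. So $F(\Omega,1+\cdot)$ maps a ball of $X_{\sigma,m}$ into $Y_{\sigma,m}$.

Let $W=\{g\in X_{\sigma,m}:\hat g(m)=0\}$, and for $g\in W$ put
\begin{align*}
G(a,\Omega,g)=L_\Omega(\cos(mx)+g)+a^{-1}N\big(a(\cos(mx)+g)\big)\in Y_{\sigma,m}.
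\end{align*}
The Taylor series of $N$ has no terms of degree less than two. Hence the last term extends analytically to $a=0$, where it vanishes. In particular $G(0,\Omega_m,0)=0$, and the derivative of $G$ in $(\Omega,g)$ at this point is
\begin{align*}
\Big(\nu,\ \sum_{j\geq2}g_j\cos(jmx)\Big)\longmapsto-m\nu\sin(mx)-\sum_{j\geq2}jm(\Omega_m-\Omega_{jm})g_j\sin(jmx).
\end{align*}
By \eqref{gap}, for $j\geq2$ the ratio $(\Omega_m-\Omega_{jm})/w_{jm}$ lies between $K^{-1}(1-w_m/w_{2m})>0$ and $K$. By the definition of the norms, the derivative is thus an isomorphism from $\R\times W$ onto $Y_{\sigma,m}$.

The implicit function theorem gives a real analytic curve $(\Omega(a),g(a))$ with $G(a,\Omega(a),g(a))=0$, $\Omega(0)=\Omega_m$ and $g(0)=0$. By \eqref{split}, $h(a)=a(\cos(mx)+g(a))$ has the properties stated in Theorem \ref{thmexistence}. \qed

\section{Regularity and convexity}\label{regularity}

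We now prove Theorem \ref{thmregularity}. The idea is to recover the high frequencies of a solution from the low ones by a contraction. The low ones form a trigonometric polynomial, so the contraction also works in $X_\sigma$ for some $\sigma>0$. The device of inverting the linear part on high frequencies only is taken from the case $\al=1$ of \cite{CCG}. The size of the inverse is governed by
\begin{align*}
\kappa=\kappa(\Omega)=\liminf_{n\to\infty}\frac{|\Omega-\Omega_n|}{w_n},
\end{align*}
which is finite by \eqref{gap}.

\begin{lemma}\label{criterion}
There is $\delta=\delta(\al)>0$ such that, if $h\in X_0$, $\|h\|_{X_0}\le\delta\min(1,\kappa)$ and $F(\Omega,1+h)=0$, then $h\in X_\sigma$ for some $\sigma>0$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\|h\|_{X_0}>0$, so that $\kappa>0$. Choose $n_0\geq1$ with $|\Omega-\Omega_n|\geq\kappa w_n/2$ for $n>n_0$, and let $h^{low}$ be the part of $h$ with frequencies $|n|\le n_0$. Let $M$ be the Fourier multiplier with symbol $(in(\Omega-\Omega_{|n|}))^{-1}$ for $|n|>n_0$ and $0$ otherwise. For every $\sigma\geq0$ it maps $A_\sigma$ to $X_\sigma$ with norm at most $2/\kappa$. By \eqref{split}, $h$ is a fixed point of
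\begin{align*}
T(f)=h^{low}-MN(f).
\end{align*}

Let $0\le\sigma\le\sigma_0=(\log2)/n_0$ and $V_\sigma=\{f\in X_\sigma:\|f\|_{X_\sigma}\le4\rho\}$. If $\delta$ is small, then $4\rho\le\frac18$, and by \eqref{lip} the Lipschitz constant of $T$ on $V_\sigma$ is at most $8K\rho/\kappa\le8K\delta\le\frac12$. Also $\|T(0)\|_{X_\sigma}\le e^{\sigma n_0}\rho\le2\rho$. So $T$ is a contraction of $V_\sigma$ into itself, and has exactly one fixed point there. The fixed point in $V_0$ is $h$. Since $V_{\sigma_0}\subset V_0$, the fixed point in $V_{\sigma_0}$ is also $h$.
\end{proof}

Let $(\Omega,R)$ be as in Theorem \ref{thmregularity}, and let $\lambda=1+O(\ep)$ be the mean of $R$. Since $F(\lambda^\al\Omega,R/\lambda)=\lambda^{\al-1}F(\Omega,R)$, after a dilation we may assume that $h=R-1$ has mean zero and $\|h\|_{H^3}\le K\ep$. By $w_n\le|n|$ and the Cauchy--Schwarz inequality,
\begin{align}\label{small}
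\rho:=\|h\|_{X_0}\le\sum_n n^2|\hat h(n)|\le K\ep .
\end{align}
We claim that, for small $\ep$, also
\begin{align}\label{claim}
\rho\le K\ep\kappa .
\end{align}
Given this, Lemma \ref{criterion} applies as soon as $K\ep\le\delta$, and $R$ is real analytic.

\subsection{The case $1\le\al<2$}

Here $w_n\to\infty$, so \eqref{gap} with $m=1$ gives $\kappa\geq K^{-1}$ for every $\Omega$. Thus \eqref{claim} follows from \eqref{small}.

\subsection{The case $0<\al<1$}

Now $w_n$ and $\Omega_n$ have finite limits $w_\infty$ and $\Omega_\infty$, and $\kappa=|\Omega-\Omega_\infty|/w_\infty$. Near a fixed $\Omega_m$ this is bounded below, and one could conclude as before. The following argument covers all $\Omega$ at once.

By \eqref{gap}, $\Omega_n-\Omega_\infty\geq K^{-1}(w_\infty-w_n)\geq K^{-1}n^{\al-1}$. Together with $L_\Omega h=-N(h)$, this yields, for $n\neq0$,
\begin{align*}
K^{-1}|n|^\al|\hat h(n)|\le|n|(\Omega_{|n|}-\Omega_\infty)|\hat h(n)|
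\le\kappa w_\infty|n||\hat h(n)|+|\widehat{N(h)}(n)| .
\end{align*}
Summing over $n$ and using \eqref{lip} with $g=0$, we get $\sum_n|n|^\al|\hat h(n)|\le K(\kappa\rho+\rho^2)$. By the Cauchy--Schwarz inequality and \eqref{small},
\begin{align*}
\rho^2\le w_\infty^2\Big(\sum_n|n|^{2-\al}|\hat h(n)|\Big)\Big(\sum_n|n|^{\al}|\hat h(n)|\Big)\le K\ep(\kappa\rho+\rho^2).
\end{align*}
If $K\ep\le\frac12$, the last term is absorbed on the left, and \eqref{claim} follows.

\subsection{Convexity}

By \eqref{small}, $|R-1|+|R''|\le K\ep$. For small $\ep$ the curvature
\begin{align*}
\frac{R^2+2(R')^2-RR''}{(R^2+(R')^2)^{3/2}}
\end{align*}
of the simple closed curve $R(x)e^{ix}$ is therefore positive everywhere, and the patch is strictly convex. This completes the proof of Theorem \ref{thmregularity}. \qed

\end{document}
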